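\documentclass{amsart}
\usepackage{amssymb,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Homogeneity of small spheres in Busemann $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berestovski\u\i, Halverson and Repov\v s that small metric spheres in a locally $G$-homogeneous Busemann $G$-space are mutually homeomorphic and strongly topologically homogeneous. The proof makes no use of local $G$-homogeneity, so the conclusion holds in every Busemann $G$-space. It rests on the fact that a small ellipsoid is visible from each of its foci.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Busemann $G$-space} is a complete, locally compact geodesic space in which segments can be prolonged locally, and in only one way. Busemann \cite{Busemann} studied these spaces as a synthetic model of Finsler manifolds, and conjectured that the finite-dimensional ones are topological manifolds. This is known in dimensions up to four \cite{Busemann,Krakus,Thurston}, and Fujioka and Gu \cite{FG} have recently proved it for spaces whose small balls are convex. The general case is open; see \cite{HR} for its relation to the Bing--Borsuk conjecture.

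A small ball in a $G$-space is a cone over its boundary, so the local topology of the space is determined by its small spheres. Berestovski\u\i, Halverson and Repov\v s \cite{BHR} call a $G$-space \emph{locally $G$-homogeneous} if each point $x$ is the center of a small ball which is a geodesic cone over its boundary from every vertex sufficiently near $x$. Their main theorem \cite[Theorem 1.1]{BHR} states that small spheres in such a space are (strongly) topologically homogeneous. They also show that these spheres are mutually homeomorphic \cite[Theorem 5.6]{BHR}. Both results are used in \cite{FG} to identify the small spheres of spaces with convex balls. On the other hand, local $G$-homogeneity can fail \cite[Appendix A]{FG}.

We shall prove both results directly from the axioms, without that hypothesis. Below, $\rho(x)$ is the radius of extendibility at $x$, and a sphere $S(x,r)$ is \emph{small} if $0<r<\rho(x)$, exactly as in \cite{BHR}.

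\begin{thm}\label{main}
In any Busemann $G$-space, all small spheres are mutually homeomorphic, topologically homogeneous and strongly topologically homogeneous.
\end{thm}

Both kinds of homogeneity come from one construction.

\begin{thm}\label{swap}
Let $S$ be a small sphere in a Busemann $G$-space. To each pair of distinct points $a,b\in S$ one can assign an involution $J_{a,b}:S\to S$ exchanging $a$ and $b$, so that $J_{a,b}(u)$ is continuous in $(a,b,u)$.
\end{thm}

The idea of exchanging two points of a sphere by reflection in their midpoint $m$ is taken from \cite{BHR}, as is the use of closed graphs to check continuity. There the sphere itself must be visible from $m$. This is the purpose of the hypothesis, and it restricts the construction to nearly antipodal points. We reflect instead the \emph{ellipsoid} through the two points whose foci are $m$ and the center of the sphere. It is visible from both foci by the triangle inequality and uniqueness of extension. Thus any two points are exchanged in one step, and a single system of equations gives the continuity of the family, which takes five separate statements in \cite[Sections 5 and 6]{BHR}.

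That an ellipse is starlike about its foci is classical in the Euclidean plane. On surfaces of revolution this property was used, for a different purpose, by Innami, Shiohama and Uneme \cite{ISU}. We know of no earlier application of it to spheres in $G$-spaces. The finite-dimensionality criterion and the example in \cite{BHR} are separate results and are not treated here.

\section{Preliminaries}

We write $U(x,r)$, $B(x,r)$ and $S(x,r)$ for the open ball, the closed ball and the sphere, and put $I=[0,1]$. The notation $x-y-z$ means that the three points are distinct and $d(x,y)+d(y,z)=d(x,z)$.

\begin{defn}
A metric space $(X,d)$ is a \emph{Busemann $G$-space} if:
\begin{enumerate}
\item[(i)] whenever $x\ne z$, there is $y$ with $x-y-z$;
\item[(ii)] bounded infinite sets have accumulation points;
\item[(iii)] each $w\in X$ is the center of an open ball $U$ such that for all distinct $x,y\in U$ there is $z\in U$ with $x-y-z$;
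\item[(iv)] if $x-y-z_1$, $x-y-z_2$ and $d(y,z_1)=d(y,z_2)$, then $z_1=z_2$.
\end{enumerate}
The supremum of the radii of the balls in (iii) is denoted by $\rho(w)\in(0,\infty]$.
\end{defn}

\begin{defn}
A space $S$ is \emph{topologically homogeneous} if its homeomorphism group acts transitively. It is \emph{strongly topologically homogeneous} if for every path $\alpha:I\to S$ there is an isotopy $H_t:S\to S$, $t\in I$, with $H_0=\mathrm{id}$ and $H_t(\alpha(0))=\alpha(t)$ for all $t$.
\end{defn}

From now on $X$ is a Busemann $G$-space. The only result we quote is the classical consequence of (i) and (ii) that closed balls are compact and any two points are joined by a \emph{segment}, that is, an isometric copy of a compact interval \cite[Chapter I]{Busemann}. The rest of this section is also standard, and we include the proofs for completeness.

By sliding the point $z$ in (iii) along a segment, we can take it as close to $y$ as we wish. So the property in (iii) passes to any open ball contained in $U$, and hence
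\begin{equation}\label{lip}
\rho(q)\ge\rho(p)-d(p,q).
\end{equation}
A \emph{ray from $p$} is an isometric embedding $\gamma:[0,\rho(p))\to X$ with $\gamma(0)=p$.

\begin{lemma}\label{ray}
Every point of $U(p,\rho(p))-\{p\}$ lies on exactly one ray from $p$, and every segment from $p$ to that point is part of this ray. Consequently, two points $u,v$ of this punctured ball lie on the same ray from $p$ if and only if
\begin{equation}\label{same}
d(u,v)=|d(p,u)-d(p,v)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<d(p,q)\le L<\rho(p)$. It suffices to show that exactly one segment of length $L$ starts at $p$ and contains $q$, for these segments are then nested as $L$ varies. In the compact set $\{z: d(p,q)+d(q,z)=d(p,z)\le L\}$ choose a point $z$ farthest from $p$. By (iii), $d(p,z)=L$, which gives existence. Two such segments agree beyond $q$ by (iv). They also agree before $q$, by (iv) applied to a point $y$ with $y-q-p$, which exists by (iii).
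\end{proof}

We call a compact set $E\subset U(p,\rho(p))-\{p\}$ \emph{visible from $p$} if every ray from $p$ meets it exactly once. Small spheres centered at $p$ are examples.

\begin{lemma}\label{proj}
If $E$ and $F$ are visible from $p$, then the projection $E\to F$ along the rays from $p$ is a homeomorphism.
\end{lemma}

\begin{proof}
It is a bijection between compact spaces, and its graph is closed by \eqref{same}.
\end{proof}

\section{Visibility of ellipsoids}

For $p,q\in X$ and $c>d(p,q)$, the \emph{ellipsoid} with foci $p,q$ is the compact set
$$E(p,q,c)=\{z\in X: d(p,z)+d(z,q)=c\}.$$
It lies in $B(p,c)\cap B(q,c)$ and contains neither focus.

\begin{lemma}\label{ell}
If $d(p,q)<c<\min\{\rho(p),\rho(q)\}$, then $E=E(p,q,c)$ is visible from $p$ and from $q$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider a ray $\gamma$ from $p$. The continuous function $t+d(\gamma(t),q)$ is less than $c$ at $t=0$ and at least $c$ at $t=c$, so $\gamma$ meets $E$.

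Suppose that it does so twice, at points $z,w$ with $p-z-w$. On the ray from $q$ through $z$ take the point $p'$ with $d(q,p')=c$. Then $d(z,p')=c-d(q,z)=d(z,p)$, and
$$d(w,p')\ge c-d(w,q)=d(w,p)=d(w,z)+d(z,p').$$
Hence $w-z-p'$. Since also $w-z-p$, axiom (iv) gives $p'=p$. Thus $d(p,q)=c$, a contradiction.
\end{proof}

\section{Topological homogeneity}

\begin{proof}[Proof of Theorem \ref{swap}]
Let $S=S(x,r)$. By Lemma \ref{proj} we may assume that $6r<\rho(x)$. Then $\rho>4r$ on $B=B(x,2r)$, by \eqref{lip}.

Let $a,b\in S$ be distinct. By Lemma \ref{ray} they have a unique midpoint $m$. Put
$$c=r+\tfrac12d(a,b)\le 2r.$$
The triangle inequality gives $d(x,m)\le c$. Equality would place both $a$ and $b$ on the ray from $x$ through $m$, forcing $a=b$. So $d(x,m)<c$, and by Lemma \ref{ell} the ellipsoid $E=E(x,m,c)\subset B$ is visible from $x$ and from $m$. By the choice of $c$ it contains $a$ and $b$ (see Figure \ref{fig}).

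\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\draw (0,0) circle (2);
\draw[thick] (0.6,0) ellipse (1.8 and 1.697);
\draw[dotted] (1.2,1.6)--(1.2,-1.6);
\draw (2.275,0.621)--(-0.748,-1.125);
\draw[dashed] (2.275,0.621)--(0,0)--(-1.107,-1.665);
\foreach \P in {(0,0),(1.2,0),(1.2,1.6),(1.2,-1.6),(2.275,0.621),(-0.748,-1.125),(1.930,0.527),(-1.107,-1.665)}
  \fill \P circle (1.3pt);
\node[above left] at (0,0) {$x$};
\node[below right] at (1.2,0) {$m$};
\node[above right] at (1.2,1.6) {$a$};
\node[below right] at (1.2,-1.6) {$b$};
\node[right] at (2.275,0.621) {$e$};
\node[left] at (-0.78,-1.125) {$e'$};
\node[above left] at (1.930,0.527) {$u$};
\node[below left] at (-1.107,-1.665) {$v$};
\node at (-2.2,0.7) {$S$};
\node at (-0.75,0.7) {$E$};
\end{tikzpicture}
\caption{The construction of $v=J_{a,b}(u)$.}\label{fig}
\end{figure}

For each $e\in E$ there is exactly one $e'\in E$ with $e-m-e'$. Indeed, $E\subset B(m,2r)$ and $\rho(e)>4r$, so the candidates for $e'$ are the points of $E$ lying beyond $m$ on the ray from $e$ through $m$. This part of the ray follows a ray from $m$ for a distance of at least $2r$, and therefore meets $E$ exactly once. Thus $\sigma(e)=e'$ defines an involution of $E$, and $\sigma(a)=b$. Let $\pi:E\to S$ be the projection from $x$, a bijection which fixes $a$ and $b$. Then
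$$J_{a,b}=\pi\circ\sigma\circ\pi^{-1}$$
is an involution of $S$ exchanging $a$ and $b$.

It remains to prove continuity. By the construction and \eqref{same}, points $u,v\in S$ satisfy $v=J_{a,b}(u)$ if and only if there are $m,e,e'\in B$ such that
\begin{gather*}
d(a,m)=d(m,b)=\tfrac12d(a,b),\\
d(x,e)+d(e,m)=d(x,e')+d(e',m)=r+\tfrac12d(a,b),\\
d(e,m)+d(m,e')=d(e,e'),\\
d(u,e)=|r-d(x,e)|,\qquad d(v,e')=|r-d(x,e')|.
\end{gather*}
These equations pass to limits, and $B$ is compact. So the map $(a,b,u)\mapsto J_{a,b}(u)$ has closed graph in $\{(a,b,u)\in S^3:a\ne b\}\times S$. Since its target $S$ is compact, it is continuous.
\end{proof}

\section{Strong homogeneity}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{proj}, the homeomorphism type of a small sphere depends only on its center. If $d(p,q)<\rho(p)/2$, then \eqref{lip} allows us to choose $c$ as in Lemma \ref{ell}, and the small spheres about $p$ and about $q$ are all homeomorphic to $E(p,q,c)$. The type is therefore locally constant on the connected space $X$, hence constant.

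Now let $S=S(x,r)$, where we may again assume that $6r<\rho(x)$. Each $J_{a,b}$ is a continuous involution, hence a homeomorphism, so $S$ is topologically homogeneous.

Let $\alpha:I\to S$ be a path. Choose $0=t_0<\dots<t_k=1$ so that each set $\alpha([t_i,t_{i+1}])$ has diameter less than $2r$. This set misses the point $a_i\in S$ lying at distance $2r$ from $\alpha(t_i)$ on the ray from $\alpha(t_i)$ through $x$. Put $H_0=\mathrm{id}$ and, inductively,
$$H_t=J_{a_i,\alpha(t)}\circ J_{a_i,\alpha(t_i)}\circ H_{t_i},\qquad t_i\le t\le t_{i+1}.$$
The formula is consistent at $t=t_i$ because $J_{a_i,\alpha(t_i)}$ is an involution, and it defines an isotopy by Theorem \ref{swap}. By induction on $i$, its three factors move $\alpha(0)$ successively to $\alpha(t_i)$, to $a_i$ and to $\alpha(t)$. Hence $H_t(\alpha(0))=\alpha(t)$ for all $t\in I$.
\end{proof}

\section{Epilogue}

By Theorem \ref{main}, if one point of one small sphere in a Busemann $G$-space has a Euclidean neighborhood in that sphere, then all small spheres of the space are manifolds. The last problem in \cite{BHR}, posed there for locally $G$-homogeneous spaces, thus takes the following form for all $G$-spaces.

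\begin{que}
Does every finite-dimensional Busemann $G$-space with more than one point contain a small sphere which has a manifold point?
\end{que}

\end{document}
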